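\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts}

\def\k{\kappa}
\def\be{\beta}
\def\ep{\varepsilon}
\def\HH{{\cal H}}
\def\TT{{\cal T}}
\def\UU{{\cal U}}
\def\qq{{\mathbf q}}
\def\pp{{\mathbf p}}
\def\fin{\hfill\rule{2mm}{2mm}}

\begin{document}

\begin{center}
{\Large\bf A short proof of maximal superintegrability\\[4pt]
on N-dimensional curved spaces}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{abstract}
\noindent
An elementary proof is given of the theorem of Ballesteros, Herranz,
Santander and Sanz-Gil on the maximal superintegrability of the
Smorodinsky--Winternitz system in $N$D spaces of constant curvature.
Firstly, the ambient coordinates obey Ermakov equations with a common
frequency, and this yields all the integrals of motion at once. Secondly,
the flat case of that result gives the two sets in involution. Finally, one
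rescaling of phase space removes both the curvature and the potential, and
turns the $2N-1$ chosen integrals into functions that can be inverted by
inspection. Their independence follows for every dimension, curvature and
choice of coupling constants.
\end{abstract}

\bigskip

\noindent
The Smorodinsky--Winternitz (SW) system is a basic example of maximal
superintegrability in Euclidean space~\cite{fris,evans}. Its counterpart on
the $N$-dimensional ($N$D) sphere and hyperbolic space is the Higgs
oscillator~\cite{Higgs,Leemon} with $N$ centrifugal terms. For this system
Ballesteros, Herranz, Santander and Sanz-Gil~\cite{BHSS} announced an explicit
set of $2N-1$ independent integrals, which contains two sets of $N$ integrals
in involution. The result is stated without proof there and
in~\cite{HBSS,HB}. The involution was later derived from an
$sl(2,\mathbb R)$ coalgebra symmetry in~\cite{BH}, building
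on~\cite{BR,BHMR}. On the sphere, the system has also been treated by Lax
matrices~\cite{HY,Jov} and by induction on the dimension~\cite{GNS}.

In the Euclidean case the Hamiltonian reads
\begin{equation}
\HH=\frac12\sum_{j=1}^N\left(p_j^2+\frac{2\be_j}{q_j^2}\right)
+\be_0\sum_{j=1}^N q_j^2
\label{sw}
\end{equation}
where $\{q_j,p_l\}=\delta_{jl}$, and the integrals attached to the rotations are
\begin{equation}
I_{jl}=(q_jp_l-q_lp_j)^2+2\be_j\frac{q_l^2}{q_j^2}+2\be_l\frac{q_j^2}{q_l^2}
\qquad 1\le j<l\le N .
\label{flat}
\end{equation}

The purpose of this note is to give a short and complete proof of the
statements of~\cite{BHSS}, which are proposition 1 and theorem 2 below. No
result on superintegrable systems is assumed, not even in the flat case.
Throughout, $N\ge2$, and the curvature $\k$ and the constants
$\be_0,\dots,\be_N$ are arbitrary real numbers.

The space $S^N_{[\k]}$ is the connected component through $(1,0,\dots,0)$ of
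the quadric
\begin{equation}
x_0^2+\k\sum_{j=1}^N x_j^2=1
\label{quadric}
\end{equation}
in $\mathbb R^{N+1}$. The SW Hamiltonian on it is $\HH=\TT+\UU$, with
\begin{equation}
\TT=\frac{\dot x_0^2}{2\k}+\frac12\sum_{j=1}^N\dot x_j^2
\qquad
\UU=\frac{\be_0}{x_0^2}\sum_{j=1}^N x_j^2+\sum_{j=1}^N\frac{\be_j}{x_j^2} .
\label{ham}
\end{equation}
For $\k=0$ we have $x_0=1$ and the first term of $\TT$ is omitted, which gives
(\ref{sw}). We work on the dense open set where none of $x_0,\dots,x_N$
vanishes. As usual, functions are called functionally independent if their
differentials are linearly independent on a dense open subset of phase space.

Following~\cite{BHSS}, we define
\begin{equation}
I_{ab}=(x_a\dot x_b-x_b\dot x_a)^2
+2\be_a\frac{x_b^2}{x_a^2}+2\be_b\frac{x_a^2}{x_b^2}
\qquad 0\le a<b\le N .
\label{int}
\end{equation}

\noindent
{\bf Proposition 1.} {\em Every $I_{ab}$ Poisson-commutes with $\HH$.}

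\medskip

\noindent
{\bf Proof.} Along any motion there is a function $\lambda(t)$ such that
\begin{equation}
\ddot x_a=\lambda x_a+\frac{2\be_a}{x_a^3}\qquad a=0,1,\dots,N .
\label{erm}
\end{equation}
Indeed, if $\k\ne0$, the first term of $\UU$ equals $\be_0/(\k x_0^2)$ up to a
constant, and (\ref{erm}) are the Lagrange equations with multiplier
$\lambda/(2\k)$ for the constraint (\ref{quadric}). If $\k=0$, they hold with
$\lambda=-2\be_0$, also for $x_0=1$.

Put $w=x_a\dot x_b-x_b\dot x_a$, $s=x_b/x_a$ and $V(s)=\be_as^2+\be_b/s^2$, so
that $I_{ab}=w^2+2V(s)$. The multiplier cancels in
$\dot w=x_a\ddot x_b-x_b\ddot x_a$, and we are left with
\[
x_a^2\,\dot s=w\qquad x_a^2\,\dot w=-V'(s) .
\]
Hence $\dot I_{ab}=2w\dot w+2V'(s)\dot s=0$.\fin

\medskip

As coordinates we simply take $\qq=(x_1,\dots,x_N)$. On the sphere this is
done separately for $x_0>0$ and $x_0<0$, with the same formulae. Since
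$x_0^2=1-\k\qq^2$ and $x_0\dot x_0=-\k\,\qq\cdot\dot\qq$, the momenta
$\pp=\partial\TT/\partial\dot\qq$ satisfy
\[
\pp=\dot\qq-\frac{\dot x_0}{x_0}\,\qq
\qquad
\k\,\qq\cdot\pp=-\frac{\dot x_0}{x_0}
\qquad
2\TT=\pp\cdot\dot\qq=\pp^2-\k(\qq\cdot\pp)^2 .
\]
The first relation gives $x_0\dot x_j-x_j\dot x_0=x_0p_j$ and
$x_j\dot x_l-x_l\dot x_j=q_jp_l-q_lp_j$ for $j,l\ge1$. In particular, {\em the
integrals $I_{jl}$ with $j\ge1$ keep the flat form} (\ref{flat}) {\em for every
curvature}. For a subset $A\subseteq\{1,\dots,N\}$ let
\begin{equation}
R_A=\sum_{j\in A}q_j^2\qquad
D_A=\sum_{j\in A}q_jp_j\qquad
E_A=\sum_{j\in A}\left(p_j^2+\frac{2\be_j}{q_j^2}\right)
\label{RDE}
\end{equation}
and drop the subscript when $A$ is the whole set. Then
\begin{equation}
\begin{aligned}
2\HH&=E-\k D^2+\frac{2\be_0R}{1-\k R}\\[2pt]
I_{0i}&=(1-\k R)\left(p_i^2+\frac{2\be_i}{q_i^2}\right)
+\frac{2\be_0q_i^2}{1-\k R} .
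\end{aligned}
\label{chart}
\end{equation}
Finally, for $k=2,\dots,N$ we set
\begin{equation}
Q_A=\sum_{j,l\in A,\ j<l}I_{jl}\qquad
Q^{(k)}=Q_{\{1,\dots,k\}}\qquad
Q_{(k)}=Q_{\{N-k+1,\dots,N\}} .
\label{QQ}
\end{equation}

\noindent
{\bf Theorem 2.} {\em (i) Each of the sets $\{Q^{(2)},\dots,Q^{(N)},\HH\}$ and
$\{Q_{(2)},\dots,Q_{(N)},\HH\}$ consists of $N$ functions in involution.

\noindent
(ii) For each fixed $i\in\{1,\dots,N\}$, the $2N-1$ integrals
\begin{equation}
Q^{(2)},\dots,Q^{(N)}\equiv Q_{(N)},\ Q_{(N-1)},\dots,Q_{(2)},\ I_{0i},\ \HH
\label{set}
\end{equation}
are functionally independent. Hence $\HH$ is maximally superintegrable.}

\medskip

\noindent
{\bf Proof.} (i) By proposition 1, $\HH$ commutes with every $Q_A$. Now take
$j<l$ in $A$, and apply proposition 1 to the flat system (\ref{sw}) in the
variables labelled by $A$. It gives the identity
$\{I_{jl},\frac12E_A+\be_0R_A\}=0$ for every value of $\be_0$. As $I_{jl}$
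does not contain $\be_0$, it commutes with both $E_A$ and $R_A$. By the Jacobi
identity it also commutes with $\{R_A,E_A\}=4D_A$. Therefore it commutes with
\begin{equation}
Q_A=R_AE_A-D_A^2-2\sum_{m\in A}\be_m
\label{lag}
\end{equation}
where the equality is Lagrange's identity for the terms quadratic in the
momenta, and is immediate for the others. Summing over $j<l$ in $B$, we get
$\{Q_B,Q_A\}=0$ whenever $B\subseteq A$. This covers both sets.

\smallskip

(ii) Let $\Delta$ be the Jacobian determinant of the functions (\ref{set})
with respect to $z=(q_1,\dots,q_{N-1},p_1,\dots,p_N)$. It is a rational
function of $(\qq,\pp)$, so it suffices to show that it does not vanish
identically. Put $M=N+1$ and substitute
\begin{equation}
q_j\mapsto\ep^{\,j}q_j\qquad p_j\mapsto\ep^{-M}p_j\qquad j=1,\dots,N .
\label{scale}
\end{equation}
After this substitution, (\ref{flat}) becomes
\[
\ep^{2(M-j)}I_{jl}=(q_jp_l-\ep^{\,l-j}q_lp_j)^2
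+2\ep^{2(M-l)}\left(\ep^{4(l-j)}\be_j\frac{q_l^2}{q_j^2}
+\be_l\frac{q_j^2}{q_l^2}\right)
\]
which tends to $q_j^2p_l^2$ as $\ep\to0$. Thus the terms with the smallest
first index dominate in each $Q_A$. In (\ref{chart}) we have $R\to0$,
$\ep^MD\to0$, and each summand of $\ep^{2M}E$ tends to the corresponding
$p_j^2$. Consequently
\begin{equation}
\begin{aligned}
\ep^{2(M-1)}Q^{(k)}&\to u_k=q_1^2\,(p_2^2+\dots+p_k^2)
&&\quad 2\le k\le N\\
\ep^{2(M-j)}Q_{(M-j)}&\to v_j=q_j^2\,(p_{j+1}^2+\dots+p_N^2)
&&\quad 2\le j\le N-1\\
\ep^{2M}I_{0i}&\to c=p_i^2\\
2\ep^{2M}\HH&\to h=p_1^2+\dots+p_N^2 .
\end{aligned}
\label{lim}
\end{equation}
These limits can be solved for the squares of the components of $z$. With
$u_1=0$, we first obtain
\[
q_1^2=\frac{u_i-u_{i-1}}{c}\quad\mbox{if } i\ge2
\qquad\qquad
q_1^2=\frac{u_N}{h-c}\quad\mbox{if } i=1
\]
and then, in turn,
\[
p_k^2=\frac{u_k-u_{k-1}}{q_1^2}\qquad
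p_1^2=h-\frac{u_N}{q_1^2}\qquad
q_j^2=\frac{v_j}{p_{j+1}^2+\dots+p_N^2}
\]
with $k$ and $j$ as in (\ref{lim}). So the map $z\mapsto(u,v,c,h)$ has a smooth
left inverse near the point $\qq=\pp=(1,\dots,1)$, and its Jacobian there is
non-zero.

The left-hand sides of (\ref{lim}) are rational in $(\ep,\qq,\pp)$ and regular
at this point for $\ep=0$. Their Jacobian is therefore continuous in $\ep$,
and remains non-zero for small $\ep>0$. By the chain rule it equals, up to a
non-zero factor, the value of $\Delta$ at $q_j=\ep^{\,j}$, $p_j=\ep^{-M}$.
Hence $\Delta\not\equiv0$.\fin

\medskip

Several ingredients of this proof are classical. Any two of the equations
(\ref{erm}) form an Ermakov system, and $I_{ab}$ is its
Ermakov--Lewis--Ray--Reid invariant~\cite{Ermakov,Lewis,RR}. The link between
this invariant and the flat SW system is discussed in~\cite{BCHLS}. For the
sphere, equations of the form (\ref{erm}) appear in~\cite{Jov}, where the
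integrals and their commutation relations are obtained from a Lax pair by
degenerating an ellipsoid. Part (i) is the $sl(2,\mathbb R)$ argument
of~\cite{BR,BHMR,BH} in reduced form: the functions (\ref{RDE}) span that
algebra, and (\ref{lag}) is its Casimir up to a constant. The coalgebra does
not provide the integrals $I_{0i}$, which in~\cite{BH} have to be found by
other means. Here the single computation in proposition 1 accounts for them
and also does the work of the coproduct.

The main gain is in part (ii), for which we know of no earlier complete proof.
In~\cite{BH} the independence is asserted without details. In the flat case it
is argued in~\cite{BHMR} from the fact that $Q^{(N)}$ is the only one of the
$Q^{(k)}$, $Q_{(k)}$ that contains $I_{1N}$. This is not enough by itself when
$N\ge4$, because the $N(N-1)/2$ functions (\ref{flat}) all commute with $R$,
$D$ and $E$, so that at most $2N-3$ of them are independent. The induction
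of~\cite{GNS} adds two integrals with each new dimension, and does not apply
directly to (\ref{set}), where every $Q_{(k)}$ changes with $N$. For a
discrete-time relative of the flat system, rank $2N-1$ is established
in~\cite{GL} by row reduction of the Jacobian matrix.

The substitution (\ref{scale}) combines two familiar devices: neglecting the
potential at large momenta (see for instance~\cite[appendix B]{HKL}), and
choosing weights for which each minor $q_jp_l-q_lp_j$ reduces to its diagonal
term~\cite{Sturmfels}. With it, no induction is needed and no entry of the
Jacobian has to be computed. Moreover, the limits (\ref{lim}) contain neither
$\k$ nor the $\be_a$, which explains why theorem 2 has no exceptional values
of the parameters.

\end{document}
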